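\documentclass[11pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Homogenization of Hamilton-Jacobi equations\\ across a random interface.\\ Effective transmission conditions without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a coercive Hamilton-Jacobi equation in two media separated by a random interface, which collapses onto a hyperplane $\Gamma$ as $\eps\to0$. The environment is stationary and ergodic along $\Gamma$ only. The interface may be rough and unbounded, and the Hamiltonian may jump across it. We prove that in the plane, if each of the two media homogenizes, then the whole problem homogenizes almost surely, with a deterministic transmission condition on $\Gamma$. Neither convexity nor mixing is assumed. This statement is false in every dimension $d\ge3$. It remains true in all dimensions if the environment is isotropic along $\Gamma$, or if the Hamiltonian is quasi-convex. In the last case the effective condition is given by a flux limiter.
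\end{abstract}

\section{Introduction}

Suppose that two media meet along an interface which oscillates at a small scale $\eps$ around a hyperplane $\Gamma$. What does a Hamilton-Jacobi equation remember of the oscillations when $\eps\to0$? For periodic interfaces and Hamiltonians coming from optimal control, the answer was given by Achdou, Oudet and Tchou \cite{AOT}, and by Achdou and Tchou \cite{AT} when the interface has two scales. The limit satisfies a transmission condition of the type studied by Imbert and Monneau \cite{IM1,IM2}, with an effective flux limiter. Related results on junctions and defects are in \cite{GIM,ALB1,ALB2}. These works use periodicity to solve cell problems in truncated domains, and convexity or quasi-convexity to encode the effective condition in a single function. The purpose of this paper is to do without both.

Little seems to be known about random interfaces. Forcadel, Fayad and Ibrahim \cite{FFI} treat a junction on the real line, with convex Hamiltonians and a finite range of dependence. Ahlberg, Damron and Sidoravicius \cite{ADS} prove a shape theorem for first-passage percolation with different laws in two half-planes, which is a discrete convex model. For nonconvex transmission problems, comparison principles are available, see Lions and Souganidis \cite{LS}, Barles and Chasseigne \cite{BC}, and Forcadel, Imbert and Monneau \cite{FIM} for boundary conditions. We know of no derivation of an effective transmission condition from a random interface in the nonconvex case.

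There is a good reason for caution. Without an interface, stochastic homogenization holds for convex and quasi-convex Hamiltonians \cite{S,RT,AS}. For general coercive Hamiltonians it holds in dimension one, by Armstrong, Tran and Yu \cite{ATY} and Gao \cite{Gao}, and it fails in dimension two, by Ziliotto \cite{Z} (see also \cite{FS}). A random interface in the plane lies between these two situations. It is a one-dimensional object, but distant parts of it interact through the half-planes, so the problem does not reduce to an equation on a line or in a strip. We show that such an interface always homogenizes, and that the plane is the only dimension in which this is so.

The rest of \S\,1 sets the problem and describes the results. In \S\,\ref{s:slopes} we introduce the objects which replace the cell problems. Sections \ref{s:main}, \ref{s:convex} and \ref{s:counter} deal with general Hamiltonians, quasi-convex Hamiltonians and the counterexample. Each of them begins with its main result. Two technical proofs are placed in appendices.

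\subsection{The geometry}
Let $d\ge2$. We write $x=(x_1,x')\in\R\times\R^{d-1}$ and
\[
\Omega^L=\{x_1<0\},\qquad \Omega^R=\{x_1>0\},\qquad \Gamma=\{x_1=0\}.
\]
Balls are open. A \emph{slope} is a triple $P=(q^L,q^R,\theta)\in\R\times\R\times\R^{d-1}$. To it we associate the vectors $p^i=(q^i,\theta)$ and the continuous function
\[
W_P(x)=p^i\cdot x\quad\hbox{for }x\in\overline{\Omega^i},\ i=L,R .
\]
We write $P\le\tilde P$ if $W_P\le W_{\tilde P}$, that is, if $\theta=\tilde\theta$, $q^R\le\tilde q^R$ and $q^L\ge\tilde q^L$. For $c\in\R$ we set $P[c]=(q^L-c,q^R+c,\theta)$, so that $W_{P[c]}=W_P+c|x_1|$.

\subsection{The Hamilton-Jacobi equation}
\subsubsection{Standing assumptions}
The environment consists of a Hamiltonian $H(y,p,\omega)$ and of a set $\Sigma_\omega$, possibly empty, across which $H$ may be discontinuous.
\begin{description}
\item[{[H0]}] $(\tau_z)_{z\in\Gamma}$ is a measurable, measure-preserving and ergodic action of $\Gamma$ on a probability space $(\Xi,\mathcal A,\Pb)$. By an event we mean an element of the completion of $\mathcal A$.
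\item[{[H1]}] $\Sigma_\omega\subset\R^d$ is a random closed set of Lebesgue measure zero. The function $H$ is measurable, and it is continuous in $(y,p)$ on $(\R^d\setminus\Sigma_\omega)\times\R^d$. For $z\in\Gamma$,
\[
\Sigma_{\tau_z\omega}=\Sigma_\omega-z,\qquad H(y,p,\tau_z\omega)=H(y+z,p,\omega).
\]
\item[{[H2]}] Uniformly in $(y,\omega)$, the function $p\mapsto H(y,p,\omega)$ is bounded and uniformly continuous on bounded sets, and tends to $+\infty$ as $|p|\to\infty$.
\end{description}
An \emph{$\alpha$-subsolution at scale $\eps$} in a ball $B$ is a Lipschitz function $u$ on $B$ which satisfies $H(x/\eps,Du,\omega)\le\alpha$ in $B\setminus\eps\Sigma_\omega$ in the viscosity sense. The last assumption says that each of the two media homogenizes.
\begin{description}
\item[{[H3]}] There are continuous functions $H^L,H^R:\R^d\to\R$ such that, almost surely, for $i=L,R$, every ball $B$ with $\overline B\subset\Omega^i$ and every $\alpha\in\R$:
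\begin{itemize}
\item[(a)] every uniform limit in $B$ of $\alpha$-subsolutions at scales $\eps_n\to0$ is a viscosity subsolution of $H^i(Du)\le\alpha$;
\item[(b)] if $H^i(p)<\alpha$, then $p\cdot x$ is the uniform limit in $B$, as $\eps\to0$, of $\alpha$-subsolutions at scale $\eps$.
\end{itemize}
\end{description}
Assumptions [H0]--[H3] are in force throughout. By [H2], $\alpha$-subsolutions are $\Lambda(\alpha)$-Lipschitz for a nondecreasing function $\Lambda$. By [H3](b), $H^L$ and $H^R$ are then coercive. Let $m_\alpha$ be the modulus of continuity of $H$ in $p$ on $\{|p|\le\Lambda(\alpha)+1\}$. If $u$ is an $\alpha$-subsolution, then
\begin{equation}\label{e:pert}
u+\phi\hbox{ is an }(\alpha+m_\alpha(t))\hbox{-subsolution whenever }\phi\in C^1,\ |D\phi|\le t\le1 .
\end{equation}

\begin{remark}\label{r:ex}
Here are two examples.

(i) Two homogeneous media, with arbitrary continuous coercive Hamiltonians $H^L$ and $H^R$, are separated by the graph $\Sigma_\omega=\{y_1=g(y',\omega)\}$ of a continuous stationary ergodic field. If $\sup_{|y'|\le1}|g|$ has a finite moment of order $d-1$, then $g(y')=o(|y'|)$ almost surely by the Borel-Cantelli lemma, and [H3] holds. For instance, $g$ may be an Ornstein-Uhlenbeck process when $d=2$.

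(ii) Inside a layer $\{|y_1|\le g(y',\omega)\}$, with $g$ locally bounded and $o(|y'|)$, the environment is arbitrary. On each side of the layer, $H$ equals a continuous Hamiltonian $H^i_\sharp$ which homogenizes in the usual sense: almost surely, for all $p$, the bounded solution of $w^\eps+H^i_\sharp(x/\eps,p+Dw^\eps,\omega)=0$ tends to $-H^i(p)$ locally uniformly. Then (b) holds with the functions $p\cdot x+w^\eps+H^i(p)$, and (a) follows by the perturbed test-function method \cite{Evans}. This covers periodic media without convexity \cite{LPV} and the random media of \cite{S,RT,AS}.
\end{remark}

\subsubsection{The solution}
Let $\lambda>0$ and let $f$ be bounded and uniformly continuous on $\R^d$. We consider
\begin{equation}\label{e:eps}
\lambda v^\eps+H(x/\eps,Dv^\eps,\omega)=f(x)\quad\hbox{in }\R^d .
\end{equation}
By definition, $v^\eps$ is the largest bounded Lipschitz function which is a viscosity subsolution of \eqref{e:eps} outside $\eps\Sigma_\omega$. It exists, and it is bounded and Lipschitz uniformly in $\eps$ and $\omega$. Indeed, a fixed negative constant is a subsolution, and by [H2] the subsolutions above this constant are uniformly bounded and uniformly Lipschitz.

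If $\Sigma_\omega$ is empty, $v^\eps$ is the unique bounded viscosity solution, by Perron's method. For control Hamiltonians and a smooth interface, $v^\eps$ is the value function considered in \cite{AOT,AT}, for which the two dynamics cannot be mixed on the interface. The reason is that a Lipschitz subsolution on both sides automatically satisfies the subsolution half of their transmission condition \cite{IM1,IM2}, so that the comparison principle of \cite{Oudet} applies.

\subsubsection{The effective problem}
Given a continuous function $F$ on the set of slopes, consider
\begin{equation}\label{e:eff}
\lambda v+H^i(Dv)=f\ \hbox{ in }\Omega^i,\ i=L,R,\qquad \lambda v+F(Dv)=f\ \hbox{ on }\Gamma .
\end{equation}
Test-functions are continuous in $\R^d$ and of class $C^1$ in each closed half-space. For such a function $\phi$ and $z\in\Gamma$, $D\phi(z)$ is the slope $P$ such that $\phi(x)=\phi(z)+W_P(x-z)+o(|x-z|)$. A subsolution $v$ of \eqref{e:eff} is a viscosity subsolution in each $\Omega^i$ such that $\lambda v(z)+F(D\phi(z))\le f(z)$ whenever $v-\phi$ has a local maximum at $z\in\Gamma$. Supersolutions are defined symmetrically.

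\begin{proposition}\label{p:comp}
If $u$ and $v$ are a bounded Lipschitz subsolution and a bounded Lipschitz supersolution of \eqref{e:eff}, then $u\le v$.
\end{proposition}
This is a variant of the results in \cite{LS,BC,FIM}. It is proved by their method in Appendix~\ref{a:comp}.

\begin{definition}
The problem \emph{homogenizes with the transmission function $F$} if there is an event of probability one on which, for all $\lambda$ and $f$, $v^\eps$ converges locally uniformly as $\eps\to0$ to the unique bounded Lipschitz solution of \eqref{e:eff}.
\end{definition}

\subsection{The main results and the general orientation}
\paragraph{Informal statement of the main results}
If $d=2$, the problem always homogenizes with a deterministic transmission function. The same is true for $d\ge3$ if the environment is statistically isotropic along $\Gamma$ (Theorem~\ref{t:main}). If $H$ is quasi-convex, it homogenizes in every dimension, and the effective condition has the flux-limited form found in \cite{AOT,AT} (Theorem~\ref{t:convex}). For each $d\ge3$ there is an environment satisfying [H0]--[H3] which does not homogenize (Theorem~\ref{t:counter}).

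We do not obtain rates of convergence. The environment is not allowed to depend on $\eps$, so the simultaneous two-scale limit of \cite{AT} is not covered.

\paragraph{General orientation}
We do not solve a cell problem. Instead we record the set $\cU_\alpha$ of the slopes which touch from above, at a point of $\Gamma$, a limit of $\alpha$-subsolutions. We define in the same way a set $\cS_\beta$ for $\beta$-supersolutions. These sets are deterministic, and homogenization follows if they are disjoint whenever $\alpha<\beta$.

The main tool is an alternative, Proposition~\ref{p:alt}. Given a suitable slope in one of the two sets, either there is a global approximate corrector with this slope, or the set contains another slope, whose tangential part has moved by a definite amount into any prescribed half-space. For a slope common to both sets, a corrector would contradict the comparison principle. When $\Gamma$ is a line, the two sets must therefore move in the same way. They then have common slopes with arbitrarily large tangential part, which is absurd. The influence of the half-spaces is removed by choosing the normal slopes so that $H^L$ and $H^R$ take a value strictly between $\alpha$ and $\beta$.

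Some ingredients have known antecedents. Lemma~\ref{l:crit} is a version of the critical slope lemmas of \cite{IM1}. Cardaliaguet and Souganidis \cite{CS} showed, in media without interface, that correctors should be sought at extreme slopes, and used this for some isotropic media; see also Fehrman \cite{Feh}. A distinction between slopes with and without correctors also underlies the one-dimensional theory of \cite{KY}. The counterexample is built on that of \cite{Z}.

\section{The slopes at the interface}\label{s:slopes}
We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}. For each event $A$, almost surely, for every bounded open set $J\subset\Gamma$,
\begin{equation}\label{e:erg}
\big|\{z\in J:\tau_{z/\eps}\omega\in A\}\big|\longrightarrow\Pb(A)\,|J|\quad\hbox{as }\eps\to0 .
\end{equation}
In particular, if $\Pb(A)>0$, then almost surely, for all $z\in\Gamma$ and $\eps_n\to0$, there are points $z_n\in\Gamma$ with
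\begin{equation}\label{e:near}
z_n\to z,\qquad \tau_{z_n/\eps_n}\omega\in A\quad\hbox{for large }n .
\end{equation}
All the events used below are shown to be measurable in Appendix~\ref{a:meas}.

\subsection{Supersolutions}
Since $H$ may be discontinuous, it is convenient to define supersolutions by comparison.
\begin{definition}
A Lipschitz function $v$ on a ball $B$ is a \emph{$\beta$-supersolution at scale $\eps$} if $\max_{\overline{B'}}(u-v)=\max_{\partial B'}(u-v)$ for every ball $B'\subset B$, every $\alpha<\beta$ and every $\alpha$-subsolution $u$ at scale $\eps$ in $B'$.
\end{definition}
A function $v$ is a sub- or supersolution at scale $\eps$ if and only if $v(\eps\,\cdot)/\eps$ is one at scale $1$. The scale is $1$ when it is not mentioned. A function on $\R^d$ is a \emph{global} sub- or supersolution if it is one in every ball.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] Let $u$ be an $\alpha$-subsolution and $v$ a $\beta$-supersolution in $B(z,\rho)$, at the same scale. If $0<t\le1/4$ and $u-v\le(u-v)(z)+t\rho$ on $\partial B(z,\rho)$, then $\beta\le\alpha+m_\alpha(4t)$.
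\item[(ii)] If $\beta\le f-\lambda v^\eps\le\alpha$ in a ball, then $v^\eps$ is an $\alpha$-subsolution and a $\beta$-supersolution at scale $\eps$ in this ball.
\item[(iii)] Almost surely, every uniform limit $V$ of $\beta$-supersolutions at scales $\eps_n\to0$, in a ball contained in $\Omega^i$, is a viscosity supersolution of $H^i(DV)\ge\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{e:pert}, $u-2t|x-z|^2/\rho$ is an $(\alpha+m_\alpha(4t))$-subsolution. Its difference with $v$ is larger at $z$ than anywhere on the sphere.

(ii) The first assertion is clear. Suppose that $u$ is an $\alpha'$-subsolution in $B'$, with $\alpha'<\beta$, and that the maximum of $u-v^\eps$ is not attained on $\partial B'$. Add a constant to $u$ so that $u<v^\eps$ on $\partial B'$ and $0<\lambda\max(u-v^\eps)\le\beta-\alpha'$. Then $u$ is a subsolution of \eqref{e:eps} in $B'\setminus\eps\Sigma_\omega$. Replacing $v^\eps$ by $\max(u,v^\eps)$ in $B'$ contradicts the maximality of $v^\eps$.

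(iii) Let $p$ be a subgradient of $V$ at $z$, and let $\alpha>H^i(p)$. Given $t\in(0,1/4)$, for small $\rho$ we have $V(x)\ge V(z)+p\cdot(x-z)-t\rho/2$ on $\partial B(z,\rho)$. Apply (i) to the subsolutions given by [H3](b), with $n$ large. This gives $\beta\le\alpha+m_\alpha(4t)$. Let $t\to0$, then $\alpha\to H^i(p)$.
\end{proof}

\subsection{The sets of slopes}
In order to treat sub- and supersolutions together, we let $\cF$ be one of the following two families, and we attach to it closed sets $Z^L,Z^R\subset\R^d$:
\begin{itemize}
\item the $\Lambda$-Lipschitz $\beta$-supersolutions, for given $\Lambda$ and $\beta$, with $Z^i=\{H^i\ge\beta\}$;
\item the functions $-u$, where $u$ is an $\alpha$-subsolution, with $\Lambda=\Lambda(\alpha)$ and $Z^i=\{p:H^i(-p)\le\alpha\}$.
\end{itemize}
Both families are stable under restriction, addition of constants and uniform limits at a fixed scale. For $z\in\Gamma$, $v$ belongs to $\cF$ in the environment $\omega$ if and only if $v(\cdot+z)$ belongs to $\cF$ in the environment $\tau_z\omega$.

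A \emph{limit of $\cF$} in a ball is a uniform limit of elements of $\cF$ at scales $\eps_n\to0$, in a fixed environment. If $V$ is a limit of $\cF$, so is $V(r\,\cdot)/r$ for $r>0$. By [H3](a) and Lemma~\ref{l:basic}(iii), almost surely,
\begin{equation}\label{e:Z}
\hbox{every subgradient of a limit of $\cF$ at a point of $\Omega^i$ belongs to $Z^i$.}
\end{equation}

\begin{definition}
$\cS(\omega)$ is the set of the slopes $P$ such that, for every $\eta>0$, there are $z\in\Gamma$ and a limit $V$ of $\cF$ in $B(z,1)$ with
\begin{equation}\label{e:touch}
V(x)-V(z)\ge W_P(x-z)-\eta|x-z|\quad\hbox{in }B(z,1).
\end{equation}
\end{definition}
By dilation, it is enough that $V$ be a limit and satisfy \eqref{e:touch} in some ball centered at $z$.

\begin{lemma}\label{l:det}
There is a closed set $\cS$ such that $\cS(\omega)=\cS$ almost surely. If $P\in\cS$, then $|\theta|\le\Lambda$, $q^R\le\Lambda$, $q^L\ge-\Lambda$, and $\cS$ contains every $\tilde P\le P$.
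\end{lemma}
\begin{proof}
Let $\eta_\omega(P)\in[0,\infty]$ be the infimum of the $\eta$ for which \eqref{e:touch} can be achieved. Then $\eta_\omega(\tilde P)\le\eta_\omega(P)+|P-\tilde P|$. Replacing $\omega$ by $\tau_{z_0}\omega$ translates the functions at scale $\eps_n$ by $\eps_nz_0\to0$, so it does not change $\eta_\omega(P)$. By ergodicity, $\eta_\omega$ is almost surely equal to a deterministic function at all rational slopes, hence at all slopes. The set $\cS$ is the zero set of this function. The other assertions follow from \eqref{e:touch}, since $V$ is $\Lambda$-Lipschitz.
\end{proof}

For the first family we denote this set by $\cS_{\beta,\Lambda}$. For the second family we set $\cU_\alpha=-\cS$. Thus $P\in\cU_\alpha$ means that, for every $\eta>0$, some limit $U$ of $\alpha$-subsolutions satisfies $U(x)-U(z)\le W_P(x-z)+\eta|x-z|$ near a point $z\in\Gamma$. The sets $\cU_\alpha$ increase with $\alpha$, and the sets $\cS_{\beta,\Lambda}$ increase with $\Lambda$.

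\begin{proposition}\label{p:crit}
Let $F$ be a continuous function such that, for all $\alpha$, $\beta$ and $\Lambda$,
\begin{equation}\label{e:sep}
F\le\alpha\ \hbox{ on }\cU_\alpha,\qquad F\ge\beta\ \hbox{ on }\cS_{\beta,\Lambda}.
\end{equation}
Then the problem homogenizes with the transmission function $F$.
\end{proposition}
\begin{proof}
Fix $\omega$ for which [H3] and Lemma~\ref{l:basic}(iii) hold, and for which Lemma~\ref{l:det} holds for all rational $\alpha,\beta,\Lambda$. Let $v$ be a locally uniform limit of a sequence $v^{\eps_n}$ with $\eps_n\to0$. Let $z\in\R^d$, and take rational numbers $\beta<f(z)-\lambda v(z)<\alpha$. By Lemma~\ref{l:basic}(ii), in a small ball centered at $z$, $v$ is a limit of $\alpha$-subsolutions and of uniformly Lipschitz $\beta$-supersolutions. Hence $v$ solves \eqref{e:eff} in $\Omega^L\cup\Omega^R$.

If $z\in\Gamma$ and $v-\phi$ has a local maximum at $z$, then $D\phi(z)\in\cU_\alpha$, so $F(D\phi(z))\le\alpha$. At a local minimum, $D\phi(z)\in\cS_{\beta,\Lambda}$ for some $\Lambda$, so $F(D\phi(z))\ge\beta$. Thus $v$ solves \eqref{e:eff}. Proposition~\ref{p:comp} and Ascoli's theorem give the convergence of the whole family.
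\end{proof}

\subsection{Critical slopes}
\begin{lemma}\label{l:crit}
For every $P\in\cS$ there is $P^*\in\cS$ with $P^*\ge P$ and $p^{*i}\in Z^i$ for $i=L,R$.
\end{lemma}
\begin{proof}
The set $\{\tilde P\in\cS:\tilde P\ge P\}$ is compact. Let $P^*$ maximize $\tilde q^R-\tilde q^L$ on it. Suppose that $p^{*R}\notin Z^R$, and choose $r>0$ with $5r<\operatorname{dist}(p^{*R},Z^R)$. Let $\eta\in(0,1)$, and let $V$ and $z$ satisfy \eqref{e:touch} for $P^*$. Set $G(x)=V(z+x)-V(z)-W_{P^*}(x)$. For $0<\rho<1$, we claim that
\[
G(x)\ge rx_1-2r|x|^2/\rho-\eta\rho\quad\hbox{in }B(0,\rho)\cap\Omega^R .
\]
This holds on the boundary of the half-ball, where $G\ge-\eta\rho$. An interior minimum of the difference would give a subgradient of $V$ within $5r$ of $p^{*R}$, contrary to \eqref{e:Z}. This proves the claim.

Taking $\rho=|x|/\sqrt\eta$, we find $G(x)\ge rx_1-(2r+1)\sqrt\eta\,|x|$ for small $x\in\Omega^R$. For the other small $x$ we have $G(x)\ge-\eta|x|$. As $\eta$ is arbitrary, $(q^{*L},q^{*R}+r,\theta)\in\cS$, which contradicts the choice of $P^*$. The left side is treated in the same way.
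\end{proof}
For subsolutions the lemma reads: if $P\in\cU_\alpha$, there is $P_*\in\cU_\alpha$ with $P_*\le P$ and $H^i(p_*^i)\le\alpha$ for $i=L,R$.

\subsection{The alternative}
\begin{proposition}\label{p:alt}
Let $c,\delta>0$, and let $P$ be a slope such that
\[
P[c]\in\cS,\qquad \operatorname{dist}(p^i,Z^i)>\delta\quad\hbox{for }i=L,R .
\]
Let $e\in\R^{d-1}$ be a unit vector, and let $\cK\subset\{|\nu|\le\delta\}$ be a compact strictly convex neighborhood of $0$ in $\R^{d-1}$ (an interval if $d=2$). Then at least one of the following holds.
\begin{itemize}
\item[(A)] For some $k$, with positive probability there is a global element $v$ of $\cF$ with
\begin{equation}\label{e:A}
v(y)-v(0)\ge W_P(y)-\delta|y'|-k\quad\hbox{for all }y\in\R^d .
\end{equation}
\item[(B)] There is $\nu\in\partial\cK$ such that $\nu\cdot e\ge0$ and $(q^L,q^R,\theta+\nu)\in\cS$.
\end{itemize}
\end{proposition}
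\begin{proof}
Let $h(s)=\max_{\nu\in\cK}\nu\cdot s$. This function is $\delta$-Lipschitz, and $\delta_0|s|\le h(s)\le\delta|s|$ for some $\delta_0>0$. By strict convexity, $h$ is $C^1$ away from $0$. Its gradient is homogeneous of degree zero, with values in $\partial\cK$.

Assume that (A) fails, and fix $\kappa>0$. For integers $k,r\ge1$, put $k'=(\Lambda+|P|)k$ and consider two events.
\begin{itemize}
\item $A(k,r)$: some $v\in\cF$ in $B(0,r)$ satisfies \eqref{e:A} in this ball, with $k'$ in place of $k$.
\item $C(k)$: there are $\zeta\in\R^d$ with $|\zeta|\ge k$ and $v\in\cF$ in $B(0,2|\zeta|)$ such that
\begin{equation}\label{e:C}
\begin{gathered}
y\mapsto v(y)-W_P(y)+h(-y')\ \hbox{ attains its minimum at }\zeta,\\
\zeta'=0\quad\hbox{or}\quad e\cdot\nabla h(-\zeta')\ge-\kappa .
\end{gathered}
\end{equation}
\end{itemize}
The events $A(k,r)$ decrease with $r$. By Ascoli's theorem and the failure of (A), their intersection over $r$ is negligible. So $\Pb(A(k,r))\to0$ as $r\to\infty$.

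\paragraph{Step 1}
We prove that, for all $k$ and $r$,
\begin{equation}\label{e:sigma}
\Pb\big(A(k,r)\cup C(k)\big)\ge\sigma:=\frac{\kappa}{2(\delta+\kappa)} .
\end{equation}
Fix $\omega$ such that $\cS(\omega)=\cS$ and \eqref{e:erg} holds for this event. Choose $\eta>0$ with $2\eta<\min(c,\delta_0,1)$ and $(2+\delta)\eta<\kappa/2$. Since $P[c]\in\cS(\omega)$, there are $z\in\Gamma$ and functions $v_n\in\cF$ at scales $\eps_n\to0$ in $B(z,1)$ such that
\[
G_n(x):=v_n(x)-v_n(z)-W_P(x-z)\ge c|x_1|-\eta|x-z|-o(1),
\]
uniformly in $B(z,1)$. Define the $\delta$-Lipschitz function
\[
M_n(s)=\min_{x\in\overline{B(z,1)}}\big\{G_n(x)+h(s-x')\big\},\qquad s\in\R^{d-1}.
\]
We have
\[
G_n(x)+h(s-x')\ge\frac c2|x_1|+\frac{\delta_0}2|x'-s|-\eta|s-z'|-o(1).
\]
Together with the choice $x=z$, this gives
\begin{equation}\label{e:M}
-\eta|s-z'|-o(1)\le M_n(s)\le\delta|s-z'| .
\end{equation}
It also shows that there is $\rho\in(0,1/4)$ such that, for large $n$ and $|s-z'|\le2\rho$, every minimizer $\xi$ satisfies $|\xi-(0,s)|\le1/4$.

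Consider the thin cylinder
\[
J=\{z'+te+w:\ 0<t<\rho,\ w\cdot e=0,\ |w|<\eta\rho\},
\]
which is a segment if $d=2$. By \eqref{e:M}, $M_n\le\delta\eta\rho$ on the base $t=0$, and $M_n\ge-2\eta\rho-o(1)$ on the top $t=\rho$. Hence the mean value of $e\cdot\nabla M_n$ over $J$ is at least $-\kappa/2$ for large $n$. Let $J_n$ be the set of the points of $J$ where $M_n$ is differentiable and $e\cdot\nabla M_n\ge-\kappa$. Since $e\cdot\nabla M_n\le\delta$, we obtain $|J_n|\ge\sigma|J|$.

Let $s\in J_n$ and let $\xi$ be a minimizer. If $\xi'\ne s$, the function $G_n(\xi)+h(\cdot-\xi')$ touches $M_n$ from above at $s$, so $\nabla M_n(s)=\nabla h(s-\xi')$. Set
\[
v(y)=\eps_n^{-1}v_n\big((0,s)+\eps_ny\big),\qquad \zeta=\eps_n^{-1}\big(\xi-(0,s)\big).
\]
In the environment $\omega_s=\tau_{(0,s)/\eps_n}\omega$, the function $v$ belongs to $\cF$ in the ball of radius $1/(2\eps_n)$ centered at $0$. This radius is at least $2|\zeta|$, and \eqref{e:C} holds in this ball. If $|\zeta|\ge k$, then $\omega_s\in C(k)$. If $|\zeta|<k$, then in the whole ball
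\[
v(y)-W_P(y)+\delta|y'|\ge v(\zeta)-W_P(\zeta)\ge v(0)-k',
\]
so $\omega_s\in A(k,r)$ for large $n$. Now \eqref{e:sigma} follows from \eqref{e:erg}.

\paragraph{Step 2}
Letting $r\to\infty$ in \eqref{e:sigma} gives $\Pb(C(k))\ge\sigma$. These events decrease with $k$, so their intersection has positive probability. Choose $\omega$ in it such that \eqref{e:Z} holds and $\cS(\omega)=\cS$. Let $\zeta_k$ and $v_k$ be given by $C(k)$, with $v_k(0)=0$, and put $\eps_k=1/|\zeta_k|$. Along a subsequence, $\eps_k\zeta_k$ tends to a unit vector $\bar\zeta$, and $\eps_kv_k(\cdot/\eps_k)$ tends to a limit $V$ of $\cF$ in $B(0,2)$. The function $V(x)-W_P(x)+h(-x')$ attains its minimum at $\bar\zeta$.

Suppose that $\bar\zeta\in\Omega^i$. Replace $h$ by a mollification and add $|x-\bar\zeta|^2$. The new function has a local minimum near $\bar\zeta$. In this way we find subgradients of $V$, at points of $\Omega^i$, within $\delta+o(1)$ of $p^i$. This contradicts \eqref{e:Z}, because $\operatorname{dist}(p^i,Z^i)>\delta$.

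Hence $\bar\zeta\in\Gamma$ and $\bar\zeta'\ne0$. The vector $\nu=\nabla h(-\bar\zeta')$ belongs to $\partial\cK$, and $\nu\cdot e\ge-\kappa$ by \eqref{e:C}. Moreover,
\[
V(x)-V(\bar\zeta)\ge W_P(x-\bar\zeta)+\nu\cdot(x'-\bar\zeta')+o(|x-\bar\zeta|).
\]
Thus $(q^L,q^R,\theta+\nu)\in\cS$. Since $\cS$ is closed and $\partial\cK$ is compact, letting $\kappa\to0$ gives (B).
\end{proof}

\begin{remark}\label{r:mirror}
Apply the proposition to the second family, with $-P$, $-e$ and $-\cK$. It then reads as follows. Assume that $P[-c]\in\cU_\alpha$ and that $H^i>\alpha$ on $\overline{B(p^i,\delta)}$ for $i=L,R$. Then at least one of the following holds.
\begin{itemize}
\item[(A)] For some $k$, with positive probability there is a global $\alpha$-subsolution $u$ with $u(y)-u(0)\le W_P(y)+\delta|y'|+k$ for all $y$.
\item[(B)] There is $\nu\in\partial\cK$ such that $\nu\cdot e\ge0$ and $(q^L,q^R,\theta+\nu)\in\cU_\alpha$.
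\end{itemize}
\end{remark}

\section{The effective transmission condition without convexity}\label{s:main}
\subsection{Main result}
We say that the environment is \emph{isotropic along $\Gamma$} if, for every rotation $Q$ of $\R^d$ which fixes the first basis vector, there is a measure-preserving map $\varrho_Q:\Xi\to\Xi$ with
\[
\Sigma_\omega=Q\,\Sigma_{\varrho_Q\omega},\qquad H(Qy,Qp,\omega)=H(y,p,\varrho_Q\omega).
\]
\begin{theorem}\label{t:main}
Assume either that $d=2$, or that $d\ge3$ and the environment is isotropic along $\Gamma$. Then the problem homogenizes with the deterministic transmission function
\begin{equation}\label{e:F}
F(P)=\inf\{\alpha\in\R:\ P\in\cU_\alpha\}.
\end{equation}
This function is continuous, nondecreasing in $q^L$ and nonincreasing in $q^R$.
\end{theorem}

\subsection{The two sets of slopes are disjoint}
\begin{proposition}\label{p:disj}
Under the assumptions of Theorem~\ref{t:main}, $\cU_\alpha\cap\cS_{\beta,\Lambda}=\emptyset$ whenever $\alpha<\beta$.
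\end{proposition}
\begin{proof}
We may assume that $\Lambda\ge\Lambda(\alpha)$. Write $\cU=\cU_\alpha$ and $\cS=\cS_{\beta,\Lambda}$. Fix $\delta\in(0,1/12)$ such that $m_\alpha(12\delta)<\beta-\alpha$ and
\begin{equation}\label{e:delta}
|H^i(p)-H^i(\tilde p)|<\frac{\beta-\alpha}2\quad\hbox{if }|p|\le2\Lambda,\ |p-\tilde p|\le\delta,\ i=L,R .
\end{equation}
Let $T$ be the set of the tangential parts $\theta$ of the elements of $\cU\cap\cS$. It is bounded by Lemma~\ref{l:det}. Suppose that it contains a point $\theta$.

\paragraph{Step 1: choice of the normal slopes}
By Lemma~\ref{l:crit}, there are $P_*\in\cU$ and $P^*\in\cS$, with tangential part $\theta$, such that
\[
P_*\le P^*,\qquad H^i(p_*^i)\le\alpha<\beta\le H^i(p^{*i}),\quad i=L,R .
\]
By the intermediate value theorem, we can choose $q^i$ strictly between $q_*^i$ and $q^{*i}$ with $H^i(q^i,\theta)=(\alpha+\beta)/2$. Let $P=(q^L,q^R,\theta)$. For small $c>0$,
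\[
P_*\le P[-c]\le P\le P[c]\le P^* .
\]
Hence $P[-c]\in\cU$, $P[c]\in\cS$ and $P\in\cU\cap\cS$. Lemma~\ref{l:det} gives $|p^i|\le2\Lambda$. By \eqref{e:delta}, $\alpha<H^i<\beta$ on $\overline{B(p^i,\delta)}$. So Proposition~\ref{p:alt} applies to $\cS$ and Remark~\ref{r:mirror} applies to $\cU$, with the same $P$ and $\delta$.

\paragraph{Step 2: case (A) does not occur}
Suppose that (A) holds for the supersolutions. Fix $\omega$ outside a null set. Since $P\in\cU$, there are $z\in\Gamma$ and $\alpha$-subsolutions $u_n$ at scales $\eps_n\to0$ in $B(z,1)$ with
\[
u_n(x)-u_n(z)\le W_P(x-z)+\delta+o(1).
\]
Apply \eqref{e:near} to the event in (A). We obtain points $z_n\to z$ in $\Gamma$ and global $\Lambda$-Lipschitz $\beta$-supersolutions $v_n$ at scale $\eps_n$ with
\[
v_n(x)-v_n(z_n)\ge W_P(x-z_n)-\delta|x-z_n|-k\eps_n .
\]
For large $n$, $u_n-v_n\le(u_n-v_n)(z)+3\delta$ on $\partial B(z,1)$. Lemma~\ref{l:basic}(i) gives $\beta\le\alpha+m_\alpha(12\delta)$, a contradiction. Case (A) for the subsolutions is excluded in the same way, using $P\in\cS$.

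\paragraph{Step 3: conclusion in the plane}
Let $d=2$, $e=1$ and $\cK=[-\delta,\delta]$. Case (B) holds for both families, and the only possible $\nu$ is $\delta$. Thus $(q^L,q^R,\theta+\delta)\in\cU\cap\cS$. We have shown that $\theta\in T$ implies $\theta+\delta\in T$, with $\delta$ independent of $\theta$. This is impossible, since $T$ is bounded.

\paragraph{Step 4: conclusion in the isotropic case}
The map $v\mapsto v\circ Q^{-1}$ sends the sub- and supersolutions for $\varrho_Q\omega$ to those for $\omega$. Hence $\cU$ and $\cS$ are invariant under rotations of $\theta$. Choose a unit vector $e$ with $\theta=|\theta|e$, and take
\[
\cK=\{\nu:\ |\nu|\le\delta,\ |\theta+\nu|^2\le|\theta|^2+\delta^2\}.
\]
This is a strictly convex neighborhood of $0$. Every $\nu\in\partial\cK$ with $\nu\cdot e\ge0$ satisfies $|\theta+\nu|^2=|\theta|^2+\delta^2$: if $|\nu|=\delta$, expanding the square gives the inequality $\ge$, and otherwise the second constraint is active. By (B) and rotation invariance, both $\cU$ and $\cS$ contain $(q^L,q^R,\tilde\theta)$ for every $\tilde\theta$ with $|\tilde\theta|^2=|\theta|^2+\delta^2$. Again $T$ is unbounded, a contradiction.
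\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
For a slope $P$, let $\psi_P$ be a mollification of $W_P$. Then $|D\psi_P|\le|P|$, and $\eps\psi_P(\cdot/\eps)\to W_P$ uniformly. These functions show that
\[
F(P)\le\sup\{H(y,p,\omega):\ |p|\le|P|,\ y\in\R^d,\ \omega\in\Xi\}.
\]
There is no $\alpha$-subsolution for $\alpha<\inf H$, so $F\ge\inf H>-\infty$.

Let $P\in\cU_\alpha$ and $t=|\tilde P-P|\le1$. Adding $\eps_n\psi_{\tilde P-P}(\cdot/\eps_n)$ to the subsolutions and using \eqref{e:pert}, we find $\tilde P\in\cU_{\alpha+m_\alpha(t)}$. As $F$ is locally bounded, it is therefore continuous. Its monotonicity holds because $\cU_\alpha$ contains every slope larger than one of its elements.

By definition, $F\le\alpha$ on $\cU_\alpha$. If $P\in\cS_{\beta,\Lambda}$, Proposition~\ref{p:disj} shows that $P\notin\cU_\alpha$ for all $\alpha<\beta$, so $F(P)\ge\beta$. We conclude by Proposition~\ref{p:crit}.\qed

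\section{Quasi-convex Hamiltonians: the effective flux limiter}\label{s:convex}
\subsection{Main result}
In this section $d\ge2$ is arbitrary, and the sublevel sets of $p\mapsto H(y,p,\omega)$ are convex. Let $\Theta_\alpha$ be the set of the $\theta\in\R^{d-1}$ for which, almost surely, there is a global $\alpha$-subsolution $w$ with
\[
\limsup_{|y'|\to\infty}\frac{w(0,y')-\theta\cdot y'}{|y'|}\le0 .
\]
Set $E(\theta)=\inf\{\alpha:\theta\in\Theta_\alpha\}$, and
\[
H^{+,L}(p)=\min_{q\ge p_1}H^L(q,p'),\qquad H^{-,R}(p)=\min_{q\le p_1}H^R(q,p').
\]
\begin{theorem}\label{t:convex}
The problem homogenizes with the transmission function
\begin{equation}\label{e:FE}
F_E(P)=\max\big(E(\theta),\,H^{+,L}(p^L),\,H^{-,R}(p^R)\big).
\end{equation}
The effective flux limiter $E$ is continuous, coercive and quasi-convex. It is convex if $H$ is convex in $p$.
\end{theorem}

\subsection{The flux limiter}
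For a continuous quasi-convex Hamiltonian, a Lipschitz function is a viscosity subsolution if and only if it is a subsolution almost everywhere, see \cite{AS}. Since $\Sigma_\omega$ is negligible, the same is true of $\alpha$-subsolutions. So they are stable under minima and convex combinations.

We note that $\theta\in\Theta_\alpha$ if and only if, for every $\delta>0$, there is $k$ such that with positive probability some global $\alpha$-subsolution satisfies
\begin{equation}\label{e:Theta}
w(0,y')-w(0)\le\theta\cdot y'+\delta|y'|+k\quad\hbox{for all }y' .
\end{equation}
The necessity is clear. Conversely, the union of these events over $k$ is invariant, so it has probability one. Take a function $w_j$ for $\delta=1/j$, with $w_j(0)=0$. Then $\inf_jw_j$ is a global $\alpha$-subsolution with the required growth.

It follows that $\Theta_\alpha$ is closed. It is also convex, and bounded by $\Lambda(\alpha)$. The function $\theta\cdot y'$ shows that $E$ is locally bounded above, and $E\ge\inf H$. Adding linear functions and using \eqref{e:pert} shows that $E$ is continuous. Convex combinations give its convexity when $H$ is convex. This proves the assertions on $E$, and the continuity of $F_E$.

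\begin{lemma}\label{l:theta}
If $P\in\cU_\alpha$, then $\theta\in\Theta_\alpha$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda(\alpha)$. Limits of $\alpha$-subsolutions are $\Lambda$-Lipschitz, so $P\in\cU_\alpha$ implies $(-\Lambda,\Lambda,\theta)\in\cU_\alpha$. Hence the set $T$ of the tangential parts of the elements of $\cU_\alpha$ is compact. We may assume that it is not empty. Choose $N\ge\Lambda+1$ such that $H^L(p),H^R(p)>\alpha$ for $|p_1|\ge N-1$.

Given $a\in\R^{d-1}$, let $\theta$ be a point of $T$ farthest from $a$, and write $\theta-a=|\theta-a|e$ with $|e|=1$. For $\delta\in(0,1)$, apply Remark~\ref{r:mirror} to the slope $(-N,N,\theta)$, with $c=1$ and $\cK=\{|\nu|\le\delta\}$. Case (B) would give a point of $T$ farther from $a$. So (A) holds for every $\delta$, and $\theta\in\Theta_\alpha$ by \eqref{e:Theta}.

Suppose that some $\theta_0\in T$ is not in the nonempty compact convex set $\Theta_\alpha$. Choose $e_0$ with $\theta_0\cdot e_0>\max_{\theta\in\Theta_\alpha}\theta\cdot e_0$. For $R$ large, $\theta_0$ is farther from $a=-Re_0$ than every point of $\Theta_\alpha$. This contradicts the previous paragraph.
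\end{proof}

\subsection{Proof of Theorem~\ref{t:convex}}
We check \eqref{e:sep}. If $P\in\cU_\alpha$, then $E(\theta)\le\alpha$ by Lemma~\ref{l:theta}. Lemma~\ref{l:crit} gives $H^{+,L}(p^L)\le\alpha$ and $H^{-,R}(p^R)\le\alpha$. So $F_E(P)\le\alpha$.

Now suppose that $P\in\cS_{\beta,\Lambda}$ and $F_E(P)<\alpha<\beta$. Then $\theta\in\Theta_\alpha$. After replacing $P$ by a smaller slope, which is still in $\cS_{\beta,\Lambda}$, we may assume that $H^i(p^i)<\alpha$ for $i=L,R$. Choose $\delta\in(0,1/16)$ with $m_\alpha(16\delta)<\beta-\alpha$, and fix $\omega$ outside a null set. There are $z\in\Gamma$ and $\beta$-supersolutions $v_n$ at scales $\eps_n\to0$ in $B=B(z,1)$ with
\[
v_n(x)-v_n(z)\ge W_P(x-z)-\delta-o(1).
\]
By \eqref{e:Theta} and \eqref{e:near}, there are global $\alpha$-subsolutions $w_n$ at scale $\eps_n$ such that $w_n(z)=0$ and $w_n\le W_P(\cdot-z)+\delta+o(1)$ on $B\cap\Gamma$. They are uniformly Lipschitz. So, for some $r>0$ independent of $n$,
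\[
w_n\le W_P(\cdot-z)+\tfrac32\delta+o(1)\quad\hbox{in }B\cap\{|x_1|\le r\}.
\]
By [H3](b), there are $\alpha$-subsolutions $w_n^i$ at scale $\eps_n$ which converge uniformly to $W_P(\cdot-z)+2\delta$ in $B\cap\Omega^i\cap\{|x_1|\ge r/2\}$. Define $u_n=w_n$ where $|x_1|\le r$, and $u_n=\min(w_n,w_n^i)$ in the rest of $B\cap\Omega^i$. For large $n$ the two definitions agree on $\{|x_1|=r\}$. Thus $u_n$ is an $\alpha$-subsolution in $B$, with
\[
u_n(z)=0,\qquad u_n\le W_P(\cdot-z)+2\delta+o(1).
\]
For large $n$, $u_n-v_n\le(u_n-v_n)(z)+4\delta$ on $\partial B$. This contradicts Lemma~\ref{l:basic}(i). Hence $F_E\ge\beta$ on $\cS_{\beta,\Lambda}$, and Proposition~\ref{p:crit} applies.\qed

\section{Failure of homogenization in dimension three and higher}\label{s:counter}
\subsection{Main result}
\begin{theorem}\label{t:counter}
For every $d\ge3$ there is an environment satisfying {\rm[H0]--[H3]}, with $\Sigma_\omega=\emptyset$ and
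\[
H(y,p,\omega)=|p_1|+|p'|-M\quad\hbox{for }|y_1|\ge1,
\]
where $M$ is a constant, such that the following holds. For $f=0$ and any $\lambda>0$, almost surely $v^\eps$ does not converge locally uniformly.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:counter}}
Ziliotto \cite{Z} constructs a random Hamiltonian $H_0$ on $\R^2$, Lipschitz in both variables and uniformly coercive, for which the solution of
\[
\partial_tu^\eps+H_0(x/\eps,Du^\eps,\omega)=0,\qquad u^\eps(\cdot,0)=0,
\]
satisfies $\liminf_{\eps\to0}u^\eps(0,1)=1$ and $\limsup_{\eps\to0}u^\eps(0,1)=2$ almost surely. Its law is stationary and ergodic under $\mathbb Z^2$. An independent shift, uniform in $[0,1)^2$, makes it stationary and ergodic under $\R^2$, and changes $u^\eps(0,1)$ only by $O(\eps)$.

Let $w^\eps$ be the bounded solution of $\lambda w^\eps+H_0(x/\eps,Dw^\eps,\omega)=0$. Since $w^\eps(x,\tau_z\omega)=w^\eps(x+\eps z,\omega)$, the event that $w^\eps$ converges locally uniformly is invariant, and so is the limit. If this event had positive probability, $w^\eps$ would converge almost surely to a deterministic function. By stationarity this function would be a constant $b$. Now $w^\eps-b+\lambda bt$ solves the evolution equation with right-hand side $\lambda(b-w^\eps)$ and initial datum $w^\eps-b$. By the finite speed of propagation, we would get $u^\eps(0,1)\to\lambda b$, which is false. So, almost surely, $w^\eps$ does not converge locally uniformly.

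We regard $w^\eps$ as a function of $x'\in\R^{d-1}$ which depends only on $(x_2,x_3)$. It solves the same equation with the Hamiltonian
\[
H_1(y',p',\omega)=H_0\big((y_2,y_3),(p_2,p_3),\omega\big)+\sum_{j\ge4}|p_j| .
\]
Its Lipschitz constant is bounded by a number $\ell$ independent of $\eps$, $\omega$ and $\lambda$. Choose $M$ and $N$ with $0\le H_1-(|p'|-M)\le N$ for $|p'|\le\ell$. With $\chi(t)=\max(1-|t|,0)$, define
\begin{equation}\label{e:embed}
H(y,p,\omega)=|p_1|+\chi(y_1)H_1(y',p',\omega)+\big(1-\chi(y_1)\big)(|p'|-M).
\end{equation}
Assumptions [H0]--[H3] hold. The function $w^\eps(x')$ is a subsolution of \eqref{e:eps}, because $H\le|p_1|+H_1$ for $|p'|\le\ell$. The function $w^\eps(x')+N|x_1|$ is a supersolution: where $x_1\ne0$, the term $|p_1|=N$ makes up for the loss, and where $x_1=0$ we have $\chi=1$. By comparison, $v^\eps=w^\eps$ on $\Gamma$. The theorem follows.\qed

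\begin{remark}
Formula \eqref{e:embed} also makes sense for $d=2$, with any one-dimensional stationary ergodic coercive Hamiltonian $H_1$. Theorem~\ref{t:main} then gives the convergence of the one-dimensional discounted solutions. Hence it contains the homogenization theorem of \cite{ATY,Gao}, which was not used in its proof.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{p:comp}}\label{a:comp}
Suppose that $\mu=\sup(u-v)>0$. For $\kappa\in(0,1)$, set $\tilde u=u-\kappa(1+|x|^2)^{1/2}$. For $\sigma>0$, let $\bar x=(\bar t,\bar x')$ and $\bar y=(\bar t,\bar y')$ be given by a maximum point of
\[
(t,x',y')\mapsto\tilde u(t,x')-v(t,y')-\frac{|x'-y'|^2}{2\sigma}.
\]
The vector $\theta=(\bar x'-\bar y')/\sigma$ is bounded by the Lipschitz constant of $v$. Put $\alpha=f(\bar x)-\lambda u(\bar x)$ and $\beta=f(\bar y)-\lambda v(\bar y)$. We fix $\sigma$ so small that $\beta-\alpha\ge3\gamma:=\lambda\mu/4$ for all small $\kappa$. All the gradients below stay in a bounded set independent of $\kappa$.

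\paragraph{Step 1: reduction to one dimension}
Define the Lipschitz functions
\begin{align*}
a(t)&=\max_{X\in\R^{d-1}}\big\{\tilde u(\bar t+t,\bar x'+X)-\tilde u(\bar x)-\theta\cdot X-2|X|^2/\sigma\big\},\\
b(t)&=\min_{Y\in\R^{d-1}}\big\{v(\bar t+t,\bar y'+Y)-v(\bar y)-\theta\cdot Y+2|Y|^2/\sigma\big\}.
\end{align*}
By maximality, the first bracket is at most the second one minus $(|X|^2+|Y|^2)/\sigma$. Hence $a\le b$ and $a(0)=b(0)=0$, and at $t=0$ the only optimizers are $X=Y=0$. So the optimizers tend to $0$ with $t$. Therefore, if $\kappa$ is small, then for small $|t|$ with $(\bar t+t,0)\in\Omega^i$,
\begin{equation}\label{e:1d}
H^i(a'(t),\theta)\le\alpha+\gamma<\beta-\gamma\le H^i(b'(t),\theta)
\end{equation}
in the viscosity sense. If $\bar t\ne0$, this holds near $t=0$, where $a-b$ has a maximum. The usual doubling of variables shows that this is impossible. So $\bar t=0$.

\paragraph{Step 2: separation of the slopes}
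Let $a_-\le a_+$ be the lower and upper limits of $a(t)/t$ as $t\to0^+$, and define $b_\pm$ in the same way. We claim that $H^R(\cdot,\theta)\le\alpha+\gamma$ on $[a_-,a_+]$. If $a_-<q<a_+$, then $a(t)-qt$ changes sign infinitely often near $0^+$. It therefore has local maxima there, and \eqref{e:1d} applies. The end points follow by continuity. If $a_-=a_+$, then $a(st)/s\to a_+t$ locally uniformly as $s\to0^+$, and the claim follows by stability.

Similarly, $H^R(\cdot,\theta)\ge\beta-\gamma$ on $[b_-,b_+]$. The two intervals are thus disjoint. Since $a_-\le b_-$, we get $a_+<b_-$. For $q^R$ between these two numbers, $a(t)\le q^Rt\le b(t)$ for small $t>0$. In the same way, there is $q^L$ with $a(t)\le q^Lt\le b(t)$ for small $t<0$.

\paragraph{Step 3: conclusion}
Let $P=(q^L,q^R,\theta)$. By the definitions of $a$ and $b$, a test-function with slope $P+O(\kappa)$ touches $u$ from above at $\bar x$, and a test-function with slope $P$ touches $v$ from below at $\bar y$. Hence $F(P+O(\kappa))\le\alpha$ and $F(P)\ge\beta\ge\alpha+3\gamma$. As $P$ is bounded and $F$ is continuous, this is absurd for small $\kappa$.\qed

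\section{Measurability}\label{a:meas}
Let $\mathcal X_\Lambda$ be the Polish space of the $\Lambda$-Lipschitz functions on $\R^d$, with locally uniform convergence. Every $\Lambda$-Lipschitz function on a ball extends to an element of $\mathcal X_\Lambda$. Balls are parametrized by their center and radius, and are called rational if these are rational. We use the projection theorem \cite[Theorem III.23]{CV}: on a complete probability space, the projection of a measurable subset of the product with a Polish space is measurable.

For both families, the set of the triples $(\omega,B,v)$ such that $v\in\mathcal X_\Lambda$ belongs to $\cF$ in $B$ is measurable. Indeed, $u$ fails to be an $\alpha$-subsolution in $B$ if and only if there are a closed rational ball $K\subset B$ and a polynomial $\phi$ with rational coefficients such that
\[
K\cap\Sigma_\omega=\emptyset,\qquad \min_{y\in K}H(y,D\phi(y),\omega)>\alpha,\qquad \max_K(u-\phi)>\max_{\partial K}(u-\phi).
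\]
This settles the second family. For the first one, let $\Phi_{\alpha,B'}(\omega,v)$ be the supremum of $\max_{\overline{B'}}(u-v)-\max_{\partial B'}(u-v)$ over the $\alpha$-subsolutions $u$ in $B'$, or $0$ if there is none. It is measurable in $\omega$ by the projection theorem, and continuous in $v$. So it is jointly measurable. The function $v$ is a $\beta$-supersolution in $B$ if and only if $\Phi_{\alpha,B'}(\omega,v)=0$ for all rational $\alpha<\beta$ and all rational balls $B'\subset B$.

Consequently $A(k,r)$, $C(k)$ and the events concerning global sub- and supersolutions are projections of measurable sets. Finally, by Ascoli's theorem and dilation, $\eta_\omega(P)<\eta$ if and only if there are a rational $\eta'<\eta$ and an integer $N$ with the following property. For every integer $j\ge1$, there are $\eps<1/j$, $z\in\Gamma$ with $|z|\le N$, and $v\in\cF$ at scale $\eps$ in $B(z,1)$, satisfying \eqref{e:touch} with $\eta'$ up to an error $1/j$. This event is obtained from projections by countable operations.

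\end{document}
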